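\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\lin}{\mathrm{lin}}

\title{A note on Beatty sequences and Reeb orbits\\ on the tight 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bourgeois, Cieliebak and Ekholm
which characterizes Reeb flows on the tight $3$-sphere with two simple
closed orbits by the vanishing of the contact homology differential. One
elementary induction shows that the two simple orbits of lowest degree have
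rotation numbers with $1/\theta_1+1/\theta_2=1$. The number of orbits, their
ellipticity and the matching ellipsoid all follow from this equation.
\end{abstract}
\parindent=0pt
\parskip=4pt

\section{Introduction}\label{sec:intro}

Let $\lambda$ be a contact form on $S^3$. Its {\em Reeb vector field} spans
the kernel of $d\lambda$ and is normalized so that $\lambda$ takes the value
$1$ on it. A closed orbit of this field is {\em simple} if it is traversed
once, and $\gamma^k$ denotes the $k$-fold cover of $\gamma$. The eigenvalues
of the linearized return map of a closed orbit are its {\em Floquet
multipliers}. We call $\lambda$ {\em nondegenerate} if $1$ is never a
multiplier, and {\em dynamically convex} if in addition every closed orbit
has Conley-Zehnder index $\CZ\ge3$.

Up to diffeomorphism, the tight contact forms on $S^3$ are the restrictions
of $\frac12\sum_j(x_jdy_j-y_jdx_j)$ to star-shaped hypersurfaces in
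$\C^2$~\cite{El}. The model case is the {\em irrational ellipsoid}
$$
E(a_1,a_2)=\bigl\{\,|z_1|^2/a_1+|z_2|^2/a_2=1\,\bigr\},\qquad
a_1,a_2>0,\quad a_1/a_2\notin\Q .
$$
It has two simple closed orbits. Their iterates generate the complex of
linearized contact homology (see Section~\ref{sec:HC}), and the differential
of this complex is zero. The purpose of this note is a simpler proof of the
following result.

\begin{theorem}[Bourgeois, Cieliebak and Ekholm \cite{BCE}]\label{thm:two}
For a dynamically convex tight contact form $\lambda$ on $S^3$, the
following two conditions are equivalent.
\begin{itemize}
\item[{\rm (i)}] The differential of linearized contact homology is zero.
\item[{\rm (ii)}] The Reeb flow has exactly two simple closed orbits.
\end{itemize}
When they hold, both orbits are elliptic and unknotted, and their linking
number is $1$. Furthermore, there is an irrational ellipsoid whose two simple
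orbits have the same Floquet multipliers as these, and the same
Conley-Zehnder indices for all iterates.
\end{theorem}

The idea is as follows. The iterates of the orbit of degree $2$ miss certain
even degrees, and these gaps are marked by the multiples of a number
$\theta>2$. The orbit which fills the first gap has to land in a gap at each
of its good iterates. The gaps are too far apart for it to overtake or fall
behind them, so its rotation number is $\theta$. It then fills all the gaps,
and no degree is left for a third orbit.

\begin{remark}
The proof in \cite{BCE} rules out hyperbolic orbits in two separate cases. It
then orders the remaining orbits by action, using a map of degree $-2$ due to
Bourgeois and Oancea, and counts them by means of the orbit closures of torus
translations. G\"urel \cite[Theorem 1.8]{Gu} found a shorter proof. It rests
on an upper bound for the number of simple orbits that are not odd
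hyperbolic, obtained from Minkowski's theorem on simultaneous approximation.
The odd hyperbolic orbits and the comparison with an ellipsoid are not
covered by that bound and need further arguments.

The proof below uses no Diophantine approximation, no density or
equidistribution theorem, no resonance relation and no action filtration. The
three tasks of counting the orbits, excluding hyperbolic ones and finding the
ellipsoid are carried out by the same induction, in Step~2 of
Section~\ref{ssec:proof}. We keep two geometric inputs from the earlier work.
One is that linearized contact homology is well defined, which the statement
presupposes. The other, needed only for the link type, is the open book of
Hofer, Wysocki and Zehnder \cite{HWZ}. The proofs in \cite{BCE,Gu} also
determine the ratio of the two actions. This is not part of
Theorem~\ref{thm:two}, and we do not address it.
\end{remark}

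\begin{remark}
The arithmetic has classical sources. Lemma~\ref{lem:gap} is the theorem of
Rayleigh and Beatty \cite{Be}, in a form which allows rational numbers. Our
induction is adapted from Graham's proof \cite{Gr} of Uspensky's theorem
\cite{Us} that three or more sequences $(\lfloor k\theta\rfloor)_{k\ge1}$
never partition the positive integers. Uspensky's theorem itself does not
apply here, since an odd hyperbolic orbit contributes only the terms with $k$
odd. What we add is a version of the induction which tolerates the missing
terms, and its application to Theorem~\ref{thm:two}. Beatty sequences have
appeared in Reeb dynamics before. Uljarevi\'c \cite{Ul} derives partitions of
the integers from symplectic homology, and \c{C}ineli, Ginzburg and G\"urel
\cite{CGG} use generalized Beatty sequences for flows with finitely many
simple orbits in higher dimensions. For contact forms with two simple orbits
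on arbitrary closed $3$-manifolds, see \cite{CHHL}.
\end{remark}

\section{Linearized contact homology}\label{sec:HC}

An iterate $\gamma^k$ of a simple orbit $\gamma$ is {\em good} if
$\CZ(\gamma^k)\equiv\CZ(\gamma)$ modulo $2$. The good orbits form a basis of
a graded $\Q$-vector space $CC_*(\lambda)$, in which $\gamma^k$ has {\em
degree} $\CZ(\gamma^k)-1$. Linearized contact homology is the homology of a
differential $\p$ on this space, defined by counting holomorphic
curves~\cite{EGH}. We need only the following property of the construction.
\begin{itemize}
\item[(H)] The map $\p$ has degree $-1$ and satisfies $\p^2=0$, and its
homology $HC^\lin_*(S^3)$ is the same for all dynamically convex tight forms
$\lambda$.
\end{itemize}
Evaluating on an ellipsoid, as we do in Example~\ref{ex:ell}, gives the
well-known formula
\begin{equation}\label{eq:HC}
HC^\lin_j(S^3)=\Q\quad\text{for }j=2,4,6,\dots,\qquad
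HC^\lin_j(S^3)=0\quad\text{for all other }j.
\end{equation}

\begin{remark}\label{rem:model}
Any differential with property (H) will do. Indeed, by \eqref{eq:HC},
condition (i) just says that there is one good orbit in each positive even
degree and none in any other degree. So one may use the count of cylinders in
\cite[Section 2]{BCE}, or, independently of that paper, the differential of
\cite[Proposition 3.3]{GG}. The latter is defined on $CC_*(\lambda)$ for
every nondegenerate tight form. Up to a shift of degree by $1$, its homology
is the positive $S^1$-equivariant symplectic homology of the ball, and so is
given by \eqref{eq:HC}.
\end{remark}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:proof}

We first express degrees in terms of rotation numbers, and then describe the
degrees that one orbit misses.

\subsection{Conley-Zehnder indices}\label{ssec:CZ}

For nondegenerate $\lambda$, each simple orbit $\gamma$ has a {\em rotation
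number} $\theta\in\R$, taken with respect to a global trivialization of
$\ker\lambda$, such that
\begin{equation}\label{eq:CZ}
\CZ(\gamma^k)=\lfloor k\theta\rfloor+\lceil k\theta\rceil
\qquad\text{for all }k\ge1;
\end{equation}
see \cite[Section 3.2]{Hu} or \cite[Section 8.1]{Lo}. There are three types
of simple orbits.

{\bf Elliptic:} $\theta$ is irrational, and the multipliers are
$e^{\pm2\pi i\theta}$.

{\bf Even hyperbolic:} $\theta\in\Z$, and the multipliers are real and
positive.

{\bf Odd hyperbolic:} $\theta\in\Z+\frac12$, and the multipliers are real and
negative.

By \eqref{eq:CZ}, dynamical convexity means that every rotation number is
greater than $1$. If $\theta\in\Z$, all iterates of $\gamma$ are good and
have odd degree. If $\theta\notin\Z$, then $\gamma^k$ is good exactly when
$k\theta\notin\Z$, and in that case its degree is
$2\lfloor k\theta\rfloor$. Let us say that $\gamma^k$ {\em occupies} the
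integer $n$ if
$$
n<k\theta<n+1 .
$$
Then the generators of degree $2n$ are precisely the orbits occupying $n$.

\subsection{Beatty sequences}\label{ssec:Beatty}

Two real numbers $\theta_1,\theta_2>1$ are {\em conjugate} if
$1/\theta_1+1/\theta_2=1$. By a multiple we always mean an integer multiple.

\begin{lemma}\label{lem:gap}
Let $\theta_1,\theta_2$ be conjugate and let $n\ge1$ be an integer. The open
interval $(n,n+1)$ contains a multiple of $\theta_1$ if and only if the
closed interval $[n,n+1]$ contains no multiple of $\theta_2$.
\end{lemma}

\begin{proof}
Let $k\in\Z$. Dividing by $\theta_1$ and substituting
$1/\theta_1=1-1/\theta_2$, we find
$$
n<k\theta_1\iff(n-k)\theta_2<n,\qquad
k\theta_1<n+1\iff n+1<(n-k+1)\theta_2 .
$$
So some $k\theta_1$ lies in $(n,n+1)$ if and only if $[n,n+1]$ lies strictly
between two consecutive multiples of $\theta_2$.
\end{proof}

In particular, if $\theta_1,\theta_2$ are conjugate and irrational, then each
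interval $(n,n+1)$ with $n\geq1$ contains a multiple of exactly one of them.

\begin{example}\label{ex:ell}
The Reeb flow on $E(a_1,a_2)$ is $z_j\mapsto e^{2it/a_j}z_j$. Its simple
orbits are the circles $\{z_2=0\}$ and $\{z_1=0\}$, with rotation numbers
$1+a_1/a_2$ and $1+a_2/a_1$; see \cite[Section 3.7]{Hu}. These numbers are
conjugate and irrational. Hence each $n\ge1$ is occupied exactly once and
there are no other generators, which gives \eqref{eq:HC}.

Conversely, any two conjugate irrationals $\theta_1,\theta_2$ are the
rotation numbers of $E(\theta_1,\theta_2)$, because
$1+\theta_1/\theta_2=\theta_1$ and $1+\theta_2/\theta_1=\theta_2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:two}}\label{ssec:proof}

By \eqref{eq:HC}, every integer $n\ge1$ is occupied by at least one orbit. If
(i) holds, then it is occupied by exactly one, and there are no even
hyperbolic simple orbits.

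\smallskip
{\bf Step 1: Two orbits, and (ii) implies (i).}
Let $\gamma_1$ be an orbit occupying $1$. It is simple, because all rotation
numbers exceed $1$. Its rotation number $\theta_1$ lies in $(1,2)$, so the
number $\theta$ conjugate to $\theta_1$ satisfies
$$
\theta>2 .
$$
Let $m\ge2$ be the integer with $m<\theta\le m+1$. By Lemma~\ref{lem:gap},
the iterates of $\gamma_1$ occupy $1,\dots,m-1$ but not $m$. So $m$ is
occupied by an iterate of a second simple orbit $\gamma_2$, whose rotation
number therefore satisfies $\theta_2\notin\Z$ and $\theta_2<m+1$.

If there is no further simple orbit, then all generators have even degree,
and $\p=0$. Thus (ii) implies (i). From now on we assume (i).

\smallskip
{\bf Step 2: $\theta_2=\theta$.}
The orbit $\gamma_2$ itself occupies one of $1,\dots,m$, and all of these
except $m$ are taken by iterates of $\gamma_1$. Hence $m<\theta_2<m+1$.

The good iterates of $\gamma_2$ are the $\gamma_2^k$ with
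$k=1,\,1+s,\,1+2s,\dots$, where $s=1$ if $\gamma_2$ is elliptic and $s=2$ if
it is odd hyperbolic. For these $k$ let $n_k=\lfloor k\theta_2\rfloor$ be the
integer occupied by $\gamma_2^k$, and put $I_k=[n_k,n_k+1]$. If $s=1$, then
$n_{k+s}-n_k$ is $m$ or $m+1$. If $s=2$, it is $2\theta_2=2m+1$. As
$\theta\in[m,m+1]$, in both cases
\begin{equation}\label{eq:step}
|\,n_{k+s}-n_k-s\theta\,|\le1 .
\end{equation}

No iterate of $\gamma_1$ occupies $n_k$, so by Lemma~\ref{lem:gap} each $I_k$
contains some multiple of $\theta$. We show by induction that
$$
k\theta\in I_k .
$$
This holds for $k=1$, since $I_1=[m,m+1]$. If it holds for $k$, then by
\eqref{eq:step} the number $(k+s)\theta$ is at distance at most $1$ from
$I_{k+s}$. So it is at distance at most $2$ from the multiple of $\theta$
which $I_{k+s}$ contains. Since $\theta>2$, the two multiples are equal, and
the induction is complete.

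As $k\theta_2$ also lies in $I_k$, we have $k\,|\theta-\theta_2|\le1$ for
arbitrarily large $k$. Hence $\theta_2=\theta$, that is,
$$
\frac1{\theta_1}+\frac1{\theta_2}=1 .
$$

\smallskip
{\bf Step 3: The orbits are those of an ellipsoid.}
The only rational value that $\theta_1\in(1,2)$ could take is $3/2$. This
would give $\theta_2=3$, whereas $\theta_2\notin\Z$. So $\theta_1$ is
irrational, hence so is $\theta_2$, and both orbits are elliptic. By
Lemma~\ref{lem:gap} their iterates occupy every $n\ge1$. A third simple orbit
would occupy one of these integers as well, which is impossible. This proves
(ii). By Example~\ref{ex:ell}, the simple orbits of $E(\theta_1,\theta_2)$
have rotation numbers $\theta_1$ and $\theta_2$. By Section~\ref{ssec:CZ},
these determine the Floquet multipliers and the indices of all iterates.

\smallskip
{\bf Step 4: The link type.}
Here we follow \cite{BCE} and use two classical theorems.
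\begin{itemize}
\item Hofer, Wysocki and Zehnder \cite{HWZ} (see also
\cite[Theorem 1.3]{Hr}): for a dynamically convex contact form on $S^3$, some
simple closed orbit is the binding of an open book whose pages are open
discs. The pages are transverse to the Reeb flow, and every trajectory other
than the binding meets each page infinitely often in forward and in backward
time.
\item Brouwer \cite{Br}: an orientation preserving homeomorphism of the plane
which has a periodic point has a fixed point.
\end{itemize}
Let $\gamma$ be the binding, which is unknotted since it bounds a page, and
let $\gamma'$ be the other simple orbit. The return map of a page preserves
the area form $d\lambda$, and $\gamma'$ gives it a periodic point. So it has
a fixed point. The closed orbit through this point can only be $\gamma'$,
which therefore crosses the page exactly once. The crossing is positive when
the page is oriented by $d\lambda$, and by Stokes' theorem this orientation
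induces the direction of the flow on $\gamma$. Hence the linking number is
$1$. Finally, $\gamma'$ is transverse to all pages, so it is a section of the
fibration $S^3\setminus\gamma\to S^1$. The fibres being discs, it is isotopic
to any other section, for instance to a small meridian of $\gamma$. Thus
$\gamma'$ is unknotted.\qed

\begin{remark}
As observed in \cite{BCE}, each of (i) and (ii) forces dynamical convexity
once $\p$ is defined for all nondegenerate tight forms and satisfies
\eqref{eq:HC}. This is the case for the differential of \cite{GG}, so
Theorem~\ref{thm:two} extends to all such forms. We recall the argument,
which is not used above.

If (i) holds, every simple orbit has degree at least $2$, so all rotation
numbers exceed $1$. It remains to see that (ii) implies (i). Suppose that
there are exactly two simple orbits and that $\p\ne0$. Then one rotation
number is an integer $r$, and the other is some $\theta\notin\Z$. The
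iterates of the second orbit occupy all $n\ge1$, so $0<\theta<1$ by
Lemma~\ref{lem:gap}. This orbit then has degree $0$, so by \eqref{eq:HC}
there is a generator of degree $\pm1$, and $r$ is $0$ or $1$.

If $r=0$, there are infinitely many generators of degree $-1$ and finitely
many in the adjacent degrees, contradicting \eqref{eq:HC}. If $r=1$, there is
one generator in each positive odd degree. Taking Euler characteristics in
\eqref{eq:HC}, there must then be $2N+O(1)$ generators of even degree at most
$2N$. But their number is $N/\theta+O(1)$ if $\theta$ is irrational, and
$N+1$ if $\theta=1/2$. Both cases are impossible.
\end{remark}

\end{document}
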